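\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Sp}{S^{n-1}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sS}{\mathsf S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\Pac}{P_{\mathrm{ac}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\slim}{s-lim}

\title[Wave operators on hyperbolic spaces]{Counterexamples and sharp $L^p$
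estimates of wave operators for Schr\"odinger operators on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the $L^p$-boundedness problem for the wave operators $W_\pm$ of
$H=-\Delta-\frac{(n-1)^2}4+V$ on the hyperbolic space $\Hn$, $n\ge2$, for all real
$V\in C_c^\infty(\Hn)$. First, in contrast with Yajima's theorem on $\R^n$, the
operators $W_\pm$ are unbounded on $L^p$ for every $p\ne2$ and every
$V\not\equiv0$. Second, we factor out a multiplier which acts like a Hilbert
transform in the radial variable, and find the exact range of $p\ne2$ in
$(1,\infty)$ for the two remaining intertwining operators. It is determined by the
eigenvalues when $p<2$, and by the eigenvalues and resonances when $p>2$. We also
obtain endpoint results, including weak $(1,1)$ estimates. Third, for $1<p<\infty$,
the absolutely continuous part of $H$ has the same $L^p$ spectral multipliers as the
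free operator whenever the projection onto it is bounded on $L^p$, wherever the
resonances lie.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main results}
Let $H=H_0+V(x)$ be a Schr\"odinger operator on the real hyperbolic space $\Hn$,
$n\ge2$. Here and throughout,
\[
H_0=-\Delta-\rho^2,\qquad \rho=\tfrac{n-1}2,\qquad V\in C_c^\infty(\Hn;\R).
\]
The spectrum of $H_0$ is $[0,\infty)$. By standard scattering theory
\cite{IK,Yaf}, the \emph{wave operators}
\[
W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}
\]
exist on $L^2(\Hn)$ and are complete. If $\Pac$ is the projection onto the
absolutely continuous subspace of $H$, then every bounded Borel function $m$ on
$[0,\infty)$ satisfies
\begin{equation}\label{intertwine}
m(H)\Pac=W_\pm\, m(H_0)\,W_\pm^*.
\end{equation}

On $\R^n$, $n\ge3$, Yajima \cite{Yaj95} proved that the wave operators are bounded
on all $L^p$ if zero energy is regular. Formula \eqref{intertwine} then carries
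every $L^p$ estimate for the free operator over to $H$. This leads to two questions
on $\Hn$. Are $W_\pm$ bounded on $L^p$ for some $p\ne2$? Do $H$ and $H_0$ have the
same $L^p$ multipliers? We answer both.

We use polar coordinates $x=(r,\omega)$. An operator $T$ is called bounded on $L^p$
if $\|Tf\|_p\lesssim\|f\|_p$ for $f\in C_c^\infty(\Hn)$, and similarly for weak type.
The answer to the first question is always negative.

\begin{theorem}\label{thm1}
Let $V\not\equiv0$ and let $W$ be one of $W_\pm$, $W_\pm^*$. There exist
$f\in C_c^\infty(\Hn)$, an integer $k\ge1$ and a non-zero $F\in C^\infty(\Sp)$ such
that
\begin{equation}\label{tail}
Wf(r,\omega)=e^{-\rho r}r^{-k}\big(F(\omega)+O(r^{-1})\big),\qquad r\to\infty.
\end{equation}
Consequently $W$ is unbounded on $L^p(\Hn)$ for every $p\in[1,\infty]\setminus\{2\}$,
and it is not of weak type $(1,1)$.
\end{theorem}

To isolate the cause of this failure, put $\Lambda=H_0^{1/2}$,
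$\jb\lambda=(\lambda^2+n^2)^{1/2}$ and $\cH=\Lambda\jb\Lambda^{-1}$. The domain of
$\cH^{-1}$ contains $C_c^\infty(\Hn)$. Define
\begin{equation}\label{CS}
\sC=\frac{W_-+W_+}2,\qquad \sS=\frac{W_--W_+}{2i}\,\cH^{-1},
\qquad\text{so that}\qquad W_\mp=\sC\pm i\,\sS\cH .
\end{equation}
Both $\sC$ and $\sS$ intertwine $H_0$ with $H$. Up to normalization, they are the
components of the wave operator for the equation $u_{tt}+Hu=0$.

The resolvent $R_V(\lambda)=(H-\lambda^2)^{-1}$, $\Im\lambda>0$, continues
meromorphically across the real axis as a map $C_c^\infty\to C^\infty$. Its poles in
the upper half-plane are the points $i\kappa$ with $-\kappa^2$ an eigenvalue of $H$.
The other poles are the \emph{resonances}. Set
\[
\gamma_p=\rho\,|1-2/p|,\qquad 1\le p\le\infty .
\]
We call $V$ \emph{exceptional} if $(-\Delta+V)u=0$ has a solution which equals $1$
outside a compact set.

\begin{theorem}\label{thm2}
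\leavevmode
\begin{itemize}
\item[(i)] Let $1<p<2$. Then $\sC$ and $\sS$ are bounded on $L^p(\Hn)$ if and only if
$H$ has no eigenvalue $-\kappa^2$ with $\kappa\in(0,\gamma_p]\setminus\Z$.
\item[(ii)] Let $2<p<\infty$. Then $\sC$ and $\sS$ are both bounded on $L^p(\Hn)$ if
and only if $R_V$ has no pole in the strip $|\Im\lambda|\le\gamma_p$. The same holds
for $p=\infty$ if $n$ is odd or $V$ is not exceptional.
\item[(iii)] Suppose that $H$ has no eigenvalue in $[-\rho^2,0)$. Then $\sC$ and
$\sS$ are of weak type $(1,1)$. They are bounded on $L^1(\Hn)$ if and only if $n$ is
odd or $V$ is exceptional.
\end{itemize}
\end{theorem}

In spite of these obstructions, the second question has a positive answer, under the
one condition which is forced by the choice $m=1$.

\begin{theorem}\label{thm3}
Let $1<p<\infty$. If $H$ has no eigenvalue in $[-\gamma_p^2,0)$, then
\begin{equation}\label{mult}
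\|m(H_0)\|_{L^p\to L^p}\le\|m(H)\Pac\|_{L^p\to L^p}\le C_{p,V}\|m(H_0)\|_{L^p\to L^p}
\end{equation}
for all bounded Borel functions $m$. If $H$ has such an eigenvalue, then $\Pac$ is
unbounded on $L^p(\Hn)$.
\end{theorem}

\begin{remark}
(a) None of the theorems assumes that zero energy is regular. If $V\ge0$, there are
no eigenvalues, so \eqref{mult} holds for all $1<p<\infty$. If also $V\not\equiv0$,
then $V$ is not exceptional, since a solution as above would satisfy
$\int(|\nabla u|^2+V|u|^2)=0$. In even dimensions $\sC$ and $\sS$ are then of weak
type $(1,1)$ but unbounded on $L^1$.

(b) Averaging \eqref{intertwine} over the two signs gives
\[
m(H)\Pac=\sC\, m(H_0)\,\sC^*+\sS\,\cH^2m(H_0)\,\sS^*,
\]
and $\cH^2=I-n^2(H_0+n^2)^{-1}$ is bounded on every $L^p$. Hence, for
$1<p,q<\infty$, all $L^p$-$L^q$ estimates pass from $H_0$ to $H$ if $R_V$ has no pole
in $|\Im\lambda|\le\max\{\gamma_p,\gamma_q\}$. Theorem \ref{thm3} does not follow in
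this way, because it allows resonances in the strip.
\end{remark}

\subsection{Further backgrounds}
The Euclidean theory which began with \cite{Yaj95} is by now very detailed. We refer
to \cite{Wed} for $n=1$, where a Hilbert transform already appears in the low energy
part, to \cite{Yaj99} for $n=2$, and to \cite{BS} for structure formulas when $n=3$.
Mizutani, Wan and Yao \cite{MWY} proved weak $(1,1)$ estimates and endpoint
unboundedness for $\Delta^2+V$ on $\R^3$. The endpoint problem for $-\Delta+V$ was
treated recently by Huang and Yao \cite{HY} and by Cheng, Miao and Yao
\cite{CMY2,CMY3}. Higher order operators with threshold singularities are studied in
\cite{CSWY1,CSWY2}, and critical electromagnetic potentials in \cite{DGZ}.
Unboundedness for all $p\ne2$ was found by Hoshiya and Taira \cite{HT} for the
modified wave operators of long-range scattering. In Theorem \ref{thm1} it occurs
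for arbitrarily small potentials in $C_c^\infty$.

On $\Hn$, Clerc and Stein \cite{ClSt} showed that an $L^p$ multiplier of $\Lambda$
extends to an even holomorphic function on $|\Im\lambda|<\gamma_p$. This excludes
$\cH$, and Theorem \ref{thm1} is an obstruction of the same nature. Sufficient
conditions of symbol type for multipliers of Laplacians are given in
\cite{ST,Tay,Anker,Ion}, and asymptotically hyperbolic manifolds are treated in
\cite{CH}. Scattering for the shifted wave equation goes back to Lax and Phillips
\cite{LP76,LP82}, and the continuation of the resolvent was established in great
generality by Mazzeo and Melrose \cite{MM}. For Schr\"odinger operators on $\Hn$,
Borthwick and Marzuola \cite{BM} proved dispersive estimates, and Borthwick and Wang
\cite{BW} proved existence results for resonances. We know of no earlier result on
the $L^p$-boundedness of wave operators on $\Hn$, and of no transference theorem
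there for arbitrary multipliers.

\subsection{The ideas of the proof}
Our starting point is the method of \cite{MWY}. One removes from the stationary
formula the terms which obey Schur's test, and reads what remains, in polar
coordinates, as a one-dimensional operator in $|x|-|y|$. That operator yields both the
weak estimates and the counterexamples. In \cite{MWY} it is a Hilbert transform on
the line with the doubling measure $r^2dr$, and only $p=1,\infty$ are lost.

On $\Hn$ the corresponding model kernel is
\begin{equation}\label{model}
e^{-\rho(|x|+|y|)}\int_0^\infty e^{i\lambda(|x|-|y|)}a(\lambda,\omega_x,\omega_y)\,d\lambda ,
\end{equation}
and the radial measure $e^{2\rho r}dr$ is not doubling. Boundedness for $p\neq2$ now
requires exponential decay in $|x|-|y|$. The cut at $\lambda=0$ acts as a Hilbert
transform and produces a polynomial tail, unless the analytic function $a$ vanishes
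identically. The Born approximation shows that this happens only for $V=0$. This
gives Theorem \ref{thm1}.

For $\sC$ and $\sS$ the integral in \eqref{model} extends over $\R$. In place of
Calder\'on--Zygmund theory, we can then move the contour to
$\Im\lambda=\rho(2/p-1)$. The shifted integral obeys Schur's test on a manifold with
a cylindrical end, and the residues decide the boundedness. At $p=1$ the residue is
of size $e^{-2\rho|x|}\in L^{1,\infty}(\Hn)$, which plays the part of
$|x|^{-3}\in L^{1,\infty}(\R^3)$ in \cite{MWY}.

For Theorem \ref{thm3} we avoid the adjoint in \eqref{intertwine}. For $p<2$ it is
enough that $(\sC,\sS)$ maps $L^p\oplus L^p$ \emph{onto} $\Pac L^p$. We obtain a right
inverse modulo compact operators from the Lax--Phillips principle that the wave
operator is the identity on incoming data.

\subsection{Some notations}
\begin{itemize}
\item $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$.
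Constants may depend on $V$.
\item $d$ is the distance on $\Hn$, $o$ is the origin, $|x|=d(o,x)$ and
$B_L=\{|x|<L\}$. We write $x=(|x|,\omega_x)$, so that
$dx=(\sinh r)^{2\rho}dr\,d\omega$. We fix $\ell\ge1$ with $\supp V\subset B_\ell$.
\item $T_K$ is the operator with kernel $K$. The transpose of $T$ for the pairing
$\int fg\,dx$ is $T^t$.
\item $\Sigma=\{|\Im\lambda|\le\rho+\frac12\}$ and $\sigma_p=\rho(2/p-1)$. Thus
$|\sigma_p|=\gamma_p$.
\end{itemize}

\section{Some integrals related with wave operators}

Let $\delta(x,y)$ and $d\nu$ be the distance and the volume of the metric
$dr^2+\tanh^2r\,d\omega^2$, which has a cylindrical end. Then
$dx=(\cosh|x|)^{2\rho}d\nu$. We have $\delta\sim d$ on compact sets, and
$\delta(x,y)\sim\big||x|-|y|\big|+|\omega_x-\omega_y|$ for $|x|,|y|\ge1$. Our model
kernels are
\[
M_\sigma(x,y)=e^{-\rho(|x|+|y|)}e^{-\sigma(|x|-|y|)}\big(1+\delta(x,y)^{1-n}\big),
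\qquad\sigma\in\R .
\]

\begin{proposition}\label{schur}
Let $1\le p\le\infty$ and $\eta>0$. If
$|K|\lesssim\min\{M_{\sigma_p-\eta},M_{\sigma_p+\eta}\}$, then $T_K$ is bounded on
$L^p(\Hn)$. If $1<p<\infty$ and $e^{c|y|}K(x,y)$ obeys this bound for some $c>0$,
then $T_K$ is compact on $L^p(\Hn)$.
\end{proposition}

\begin{proof}
Multiplication by $(\cosh|x|)^{2\rho/p}$ maps $L^p(\Hn)$ isometrically onto
$L^p(d\nu)$. Since $\rho+\sigma_p=2\rho/p$ and $\rho-\sigma_p=2\rho/p'$, it
transforms $T_K$ into an operator whose kernel with respect to $d\nu$ is bounded by
\[
Ce^{-\eta||x|-|y||}\big(1+\delta(x,y)^{1-n}\big).
\]
The shells $\{j\le|y|\le j+1\}$ have bounded $\nu$-measure, and a $\delta$-ball of
radius $t\le1$ has $\nu$-measure $O(t^n)$. So Schur's test applies. With the extra
factor $e^{-c|y|}$, the Schur norm of the part where $\delta<1/j$ or $|x|+|y|>j$
tends to $0$ as $j\to\infty$. The remaining kernel is bounded and compactly
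supported, so it defines a compact operator.
\end{proof}

Fix $\sigma\in\R$ and a compact Riemannian manifold $Z$, which may have a boundary or
be a point. A \emph{symbol of order $m$ on $Z$} is a smooth function $a(\lambda,z)$
on $\{\Im\lambda=\sigma\}\times Z$ such that
$|\partial_\lambda^j\nabla_z^ka|\le C_{jk}(1+|\lambda|)^{m-j}$ for all $j,k$. If $a$
depends on further parameters, the constants are required to be uniform in them. For
$0<\ep\le1$ we write
\[
I_\sigma[F]=\frac12\int_{\Im\lambda=\sigma}e^{-\ep\lambda^2}F(\lambda)\,d\lambda .
\]
Note that $e^{-\ep\lambda^2}$ is a symbol of order $0$, uniformly in $\ep$. All
bounds for $I_\sigma$ below are uniform in $\ep$.

\begin{lemma}\label{osc}
Let $a$ be a symbol of order $m$ on $Z$, let $\Phi\in C^\infty(Z;\R)$, and put
$F(\lambda)=\int_Ze^{i\lambda\Phi(z)}a(\lambda,z)\,dz$.
\begin{itemize}
\item[(i)] If $|\Phi|\ge1$, then $|I_\sigma[F]|\lesssim\sup_Ze^{-\sigma\Phi}$.
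\item[(ii)] Suppose that $m=n-2$, that $a$ vanishes near $\partial Z$, and that
$0<\delta\lesssim1$. If $|\Phi|+|\nabla\Phi|\gtrsim\delta$ on $Z$ and
$\|\Phi\|_{C^k}\le C_k\delta$ for all $k$, then $|I_\sigma[F]|\lesssim\delta^{1-n}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\lambda=\tau+i\sigma$. Repeated integration by parts in $\tau$ gives (i). For
(ii), absorb $e^{-\sigma\Phi-\ep\lambda^2}$ into $a$ and decompose dyadically in
$\tau$. The part $|\tau|\lesssim\delta^{-1}$ is $O(\delta^{1-n})$. On the part
$|\tau|\sim2^j\delta^{-1}$, $j\ge1$, put $\tau=2^j\delta^{-1}s$. The phase becomes
$2^j$ times $s\Phi(z)/\delta$. The latter function is bounded in $C^\infty$, and its
gradient in $(s,z)$ is bounded below for $|s|\sim1$. After $n$ integrations by parts,
this part is $O((2^j/\delta)^{n-1}2^{-jn})$. We sum over $j$.
\end{proof}

\section{Stationary formula and the resolvent in a strip}

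\subsection{The free resolvent}
Identify $x=(r,\omega)$ with the point $(x_0,x')=(\cosh r,\omega\sinh r)$ of the
hyperboloid. For $b\in\Sp$ put
\[
A(x,b)=-\log(x_0-x'\cdot b),\quad e_{\lambda,b}(x)=e^{(\rho+i\lambda)A(x,b)},\quad
\widehat f(\lambda,b)=\int e_{-\lambda,b}f\,dx .
\]
Then $|\nabla_xA|=1$ and $|A(x,b)|\le|x|$. For each $b$, the map
\begin{equation}\label{half}
x\longmapsto(u,t)=\big(\nabla_bA(x,b),\,e^{A(x,b)}\big)
\end{equation}
is the usual isometry onto the half-space $b^\perp\times(0,\infty)$ with the metric
$t^{-2}(du^2+dt^2)$.

For every $L>0$ we have
\begin{equation}\label{dist}
d(x,z)=|x|+\psi(e^{-2|x|},\omega_x,z),\qquad |x|\ge L+1,\quad |z|\le L,
\end{equation}
where $\psi$ is smooth on $[0,e^{-2L-2}]\times\Sp\times\overline B_L$ and
$\psi(0,\omega,z)=-A(z,\omega)$. Indeed, $\cosh d(x,z)=x_0z_0-x'\cdot z'$ gives
$2e^{\psi(w,\omega,z)}=P+\sqrt{P^2-4w}$ with $P=(1+w)z_0-(1-w)z'\cdot\omega$, and
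$P^2-4w>0$ on this compact set.

We recall some classical formulas \cite{Hel,Koo,LP82}. The kernel of
$R_0(\lambda)=(H_0-\lambda^2)^{-1}$ is $G_\lambda(d(x,y))$, where
\begin{equation}\label{green}
\begin{gathered}
G_\lambda(r)=e^{(i\lambda-\rho)r}g(\lambda,e^{-2r}),\\
g(\lambda,w)=\frac1{2\pi^\rho}\sum_{k\ge0}\frac{\Gamma(\rho+k)}{\Gamma(\rho)\,k!}\,
\frac{\Gamma(\rho+k-i\lambda)}{\Gamma(1+k-i\lambda)}\,w^k .
\end{gathered}
\end{equation}
Thus $R_0$ is holomorphic for $\Im\lambda>-\rho-1$, except that for even $n$ it has a
simple pole at $-i\rho$. The kernel of the residue is a non-zero constant. Also
$g(\lambda,0)\ne0$ for $\Im\lambda\ge0$. The spectral density of $\Lambda$ is the even
function $E(\lambda)=\frac\lambda{\pi i}(R_0(\lambda)-R_0(-\lambda))$, whose kernel is
\begin{equation}\label{E}
\begin{gathered}
E(\lambda,x,y)=\mu(\lambda)\int_{\Sp}e_{\lambda,b}(x)e_{-\lambda,b}(y)\,db,\\
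\mu(\lambda)=c_n\lambda^2g(\lambda,0)g(-\lambda,0),\qquad c_n>0 .
\end{gathered}
\end{equation}
In particular $E$ has a double zero at $0$, and it vanishes at $i\kappa$ for every
integer $\kappa\in(0,\rho)$.

By Stirling's formula, $|g(\lambda,w)|\lesssim|\lambda|^{\rho-1}$ for complex
$|w|\le\frac12$ and large $\lambda$ with $|\Im\lambda|\le|\Re\lambda|$. Consider a
line $\Im\lambda=\sigma\ne\pm\rho$ in $\Sigma$. Cauchy's estimates show that $\mu$ is
a symbol of order $n-1$ there. Together with \eqref{dist} they also give
\begin{equation}\label{Gsymb}
G_{\pm\lambda}(d(z,y))=e^{-\rho|y|}e^{\pm i\lambda d(z,y)}a_y^\pm(\lambda,z),
\qquad |y|\ge L+1,\quad |z|\le L,
\end{equation}
where $a_y^\pm$ is a symbol of order $\rho-1$ on $\overline B_L$, uniformly in $y$.

\begin{lemma}\label{far}
Let $f\in C_c^\infty(\Hn)$, and let $\lambda$ with $\Im\lambda>-\rho-1$ not be a pole
of $R_0$. For large $r$,
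\[
R_0(\lambda)f(r,\omega)=e^{(i\lambda-\rho)r}U(e^{-2r},\omega),\qquad
U(0,\omega)=g(\lambda,0)\widehat f(\lambda,\omega),
\]
where $U(w,\omega)$ is smooth up to $w=0$ and holomorphic in $\lambda$. If
$\Im\lambda\ge0$ and $\widehat f(\lambda,\cdot)\equiv0$, then $R_0(\lambda)f$ has
compact support.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{dist} and \eqref{green}. For the second, let
$y(r)$ be a spherical harmonic coefficient of $(\sinh r)^\rho R_0(\lambda)f$. Then
$y=O(e^{-(\Im\lambda+2)r})$, and for large $r$ it solves $-y''+qy=\lambda^2y$ with
$q=O(e^{-2r})$. This equation has a basis of solutions asymptotic to
$e^{\pm i\lambda r}$, or to $1$ and $r$ if $\lambda=0$. Hence $y$ vanishes outside any
ball $B_L$ containing $\supp f$.
\end{proof}

\subsection{The perturbed resolvent}
If $R_V$ has a pole of order $k$ at $\lambda_0$, a \emph{resonant state} at
$\lambda_0$ is a non-zero function of the form
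$u=\lim_{\lambda\to\lambda_0}(\lambda-\lambda_0)^kR_V(\lambda)f$ with
$f\in C_c^\infty$. The poles $i\kappa$ in the upper half-plane are simple, and their
resonant states are the eigenfunctions. The next lemma is essentially standard (cf.\
\cite{MM,BM,Vai}), and we include the proof.

\begin{lemma}\label{res}
\leavevmode
\begin{itemize}
\item[(i)] $R_V$ is meromorphic for $\Im\lambda>-\rho-1$, and $R_V^t=R_V$. It has
finitely many poles in $\Sigma$. For $\chi\in C_c^\infty$ and large
$\lambda\in\Sigma$, we have $\|\chi R_V(\lambda)\chi\|_{L^2\to L^2}\lesssim|\lambda|^{-1}$.
\item[(ii)] Let $u$ be a resonant state at $\lambda_0$, and choose
$\lambda_1\in\{\pm\lambda_0\}$ with $\Im\lambda_1\ge0$. Then
$\widehat{Vu}(\lambda_1,\cdot)\not\equiv0$, unless $n$ is even, $\lambda_0=-i\rho$ and
$V$ is exceptional.
\item[(iii)] $R_V$ has no real pole, except possibly a simple pole at $0$.
\end{itemize}
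\end{lemma}

\begin{proof}
(i) We may assume $\chi V=V$. For $\Im\lambda>0$ we have
$R_0(\lambda)=\int_0^\infty e^{i\lambda t}\Lambda^{-1}\sin(t\Lambda)\,dt$. Insert
$1=\zeta(t)+(1-\zeta(t))$, where $\zeta\in C_c^\infty(\R)$ equals $1$ for
$0\le t\le1+\operatorname{diam}\supp\chi$. The first term is entire, and one
integration by parts shows that its norm is $O(|\lambda|^{-1})$ in $\Sigma$. For
$t>d(x,y)$, the kernel of $\Lambda^{-1}\sin(t\Lambda)$ is
$c(\cosh t-\cosh d(x,y))^{-\rho}$, with $c=0$ for odd $n$. On $\supp\chi$ this equals
$2^\rho ce^{-\rho t}+O(e^{-(\rho+1)t})$, and the expansion may be differentiated in
$t$. So the second term continues meromorphically, and its kernel is
$O(|\lambda|^{-1})$ for large $\lambda\in\Sigma$. This proves the bound for $R_0$. Now
(i) follows from $R_V\chi=R_0\chi(I+VR_0\chi)^{-1}$, the meromorphic Fredholm theorem
and a Neumann series.

(ii) Suppose $\widehat{Vu}(\lambda_1,\cdot)\equiv0$. By Lemma \ref{far},
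$Vu=(H_0-\lambda_0^2)v$ for some $v\in C_c^\infty$. The function
$u_\lambda=(\lambda-\lambda_0)^kR_V(\lambda)f$ satisfies
\begin{equation}\label{ulam}
u_\lambda=R_0(\lambda)\big((\lambda-\lambda_0)^kf-Vu_\lambda\big).
\end{equation}
Hence $u_\lambda=-v+(\lambda-\lambda_0)R_0(\lambda)f_\lambda$, with $f_\lambda$
holomorphic and supported in a fixed compact set. So $u=-v+c$ for a constant $c$,
which is zero unless $\lambda_0$ is the pole of $R_0$. Since $(H-\lambda_0^2)u=0$ and
$u\neq0$, unique continuation excludes $c=0$. Thus $n$ is even, $\lambda_0=-i\rho$, and
$u/c$ shows that $V$ is exceptional.

(iii) Let $u$ be a resonant state at a real $\lambda_0$. By \eqref{ulam},
$u=-R_0(\lambda_0)Vu$. If $\lambda_0\ne0$, then \eqref{E} gives
\[
0=-\Im\langle u,Vu\rangle
=\frac{\pi\mu(\lambda_0)}{2\lambda_0}\,\|\widehat{Vu}(\lambda_0,\cdot)\|_{L^2(\Sp)}^2,
\]
which contradicts (ii). If $\lambda_0=0$ and the pole is not simple, then $u\in L^2$
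by the spectral theorem. As $e^{-\rho|x|}\notin L^2$, Lemma \ref{far} gives
$\widehat{Vu}(0,\cdot)\equiv0$, again contradicting (ii).
\end{proof}

In particular $H$ has finitely many eigenvalues, all negative. By Lemmas \ref{far}
and \ref{res}(ii), an eigenfunction $u$ with eigenvalue $-\kappa^2$ has the form
\begin{equation}\label{eig}
u=e^{-(\rho+\kappa)r}U(e^{-2r},\omega)\ \text{ for large $r$},\qquad
U(0,\cdot)\not\equiv0 .
\end{equation}
Thus $u\in L^p$ if and only if $\kappa>\sigma_p$.

We call $\sigma\in\R$ \emph{admissible} if $|\sigma|<\rho+\frac12$,
$\sigma\notin\{0,\pm\rho\}$, and $R_V$ has no pole on the line $\Im\lambda=\sigma$.
Only finitely many $\sigma$ with $|\sigma|<\rho+\frac12$ are not admissible. The
following high energy lemma is proved in Section \ref{appendix}.

\begin{lemma}\label{wkb}
Let $\sigma$ be admissible and $L\ge\ell$. Let $\phi\in C^\infty(\overline B_{L+2};\R)$
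satisfy $|\nabla\phi|=1$, and let $a$ be a symbol of order $m$ on $\overline B_\ell$.
Then
\[
e^{-i\lambda\phi}R_V(\lambda)\big(e^{i\lambda\phi}Va\big)
\]
is a symbol of order $m-1$ on $\overline B_L$, uniformly for $\phi$ and $a$ in bounded
sets. If $\phi$ depends smoothly on $b\in\Sp$ and $a$ is a symbol on
$\overline B_\ell\times\Sp$, then the result is a symbol on $\overline B_L\times\Sp$.
\end{lemma}

Put $T(\lambda)=V-VR_V(\lambda)V$, so that $R_V(\lambda)V=R_0(\lambda)T(\lambda)$. In
the situation of Lemma \ref{wkb},
\begin{equation}\label{Tsymb}
T(\lambda)(e^{i\lambda\phi}a)=e^{i\lambda\phi}\,V\widetilde a,\qquad
\text{with $\widetilde a$ a symbol of order $m$.}
\end{equation}

\subsection{The stationary formulas of wave operators}
Lemma \ref{res} contains the limiting absorption principle, so the usual stationary
representations hold \cite{Yaf}. Let $f\in C_c^\infty$, let
$|m(\lambda)|\lesssim1+\lambda^{-1}$, and put
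$E_V(\lambda)=\frac\lambda{\pi i}(R_V(\lambda)-R_V(-\lambda))$. Then
\begin{align}
W_\mp m(\Lambda)f&=m(\Lambda)f-\int_0^\infty m(\lambda)R_V(\pm\lambda)VE(\lambda)f\,d\lambda,
\label{stat}\\
W_\mp^*f&=\Pac f+\int_0^\infty R_0(\pm\lambda)VE_V(\lambda)f\,d\lambda .\label{stat*}
\end{align}
The integrals converge locally uniformly on $\Hn$. Near $\lambda=0$ this follows from
Lemma \ref{res}(iii) and \eqref{E}. At infinity, $E(\lambda)f=\lambda^{-2N}E(\lambda)H_0^Nf$
and $E_V(\lambda)f=\lambda^{-2N}E_V(\lambda)H^Nf$ decrease rapidly in $\Sigma$.

\section{The proof of Theorem \ref{thm2}}

Put
\[
\cK(\lambda)=R_V(\lambda)VE(\lambda)=\cK^+(\lambda)-\cK^-(\lambda),\qquad
\cK^\pm(\lambda)=\frac\lambda{\pi i}R_V(\lambda)VR_0(\pm\lambda).
\]
The kernel $\cK(\lambda,x,y)$ is smooth in $(x,y)$, and so are $\cK^\pm(\lambda,x,y)$
for $|y|>\ell$. They are meromorphic in $\lambda$ and grow polynomially in $\Sigma$,
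so we may shift contours in $I_\sigma$. By \eqref{CS} and \eqref{stat},
\begin{equation}\label{Omega}
\sC=I-\Omega_0,\qquad\sS=i\Omega_1,\qquad
\Omega_j=\frac12\int_\R h_j(\lambda)\cK(\lambda)\,d\lambda,
\end{equation}
where $h_0=1$ and $h_1(\lambda)=\jb\lambda/\lambda$. Below, $(h,\Omega)$ stands for
either pair $(h_j,\Omega_j)$. Since $\cK(\lambda)=O(\lambda)$ at $0$, the product
$h\cK$ is holomorphic near $\R$. For $f\in C_c^\infty$, the function $\Omega f$ is the
locally uniform limit as $\ep\to0$ of $T_{I_0[h\cK]}f$. It is therefore enough to
estimate the kernel $I_0[h\cK]$ uniformly in $\ep$.

\begin{proposition}\label{kernel}
Let $\sigma$ be admissible and $\ell_1=2\ell+4$. Then
\begin{align}
|I_\sigma[h\cK](x,y)|&\lesssim M_\sigma(x,y), &&|y|\le\ell_1,\label{ka}\\
|I_\sigma[h\cK^-](x,y)|&\lesssim M_\sigma(x,y), &&|y|\ge\ell_1,\label{kb}\\
|I_\sigma[h\cK^+](x,y)|&\lesssim e^{-(\rho+\sigma)(|x|+|y|)}, &&|y|\ge\ell_1.\label{kc}
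\end{align}
In particular, if $\sigma>0$, then $|I_\sigma[h\cK]|\lesssim M_\sigma$ on
$\Hn\times\Hn$.
\end{proposition}

\begin{proof}
The factor $h$ is a symbol of order $0$. We consider four regions.

\smallskip
\underline{\emph{Case (i):}} $|y|\le\ell_1$ and $|x|\le\ell_1+2\ell+1$. By \eqref{E}
and Lemma \ref{wkb} with $\phi=A(\cdot,b)$,
\[
\cK(\lambda,x,y)=\int_{\Sp}e^{i\lambda\Phi(b)}a(\lambda,b)\,db,\qquad
\Phi(b)=A(x,b)-A(y,b),
\]
where $a$ is a symbol of order $n-2$ on $\Sp$. Clearly
$\|\Phi\|_{C^k}\lesssim d(x,y)$. Since \eqref{half} is an isometry and $x,y$ stay in a
fixed ball, $|\Phi|+|\nabla_b\Phi|\gtrsim d(x,y)$. Lemma \ref{osc}(ii) gives the bound
$d(x,y)^{1-n}$, which is \eqref{ka}.

\smallskip
\underline{\emph{Case (ii):}} $|y|\le\ell_1$ and $|x|\ge\ell_1+2\ell+1$. Write
$\cK=R_0TE$ and use \eqref{E}, \eqref{Gsymb} and \eqref{Tsymb}. This gives
\[
\cK(\lambda,x,y)=e^{-\rho|x|}\int_{\overline B_\ell\times\Sp}e^{i\lambda\Phi}a\,dz\,db,
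\qquad\Phi=d(x,z)+A(z,b)-A(y,b),
\]
with $a$ a symbol. Here $\Phi\ge1$ and $\Phi=|x|+O(1)$. Lemma \ref{osc}(i) gives the
bound $e^{-(\rho+\sigma)|x|}$, which is \eqref{ka}.

\smallskip
\underline{\emph{Case (iii):}} $|y|\ge\ell_1$ and $|x|\le2\ell+1$. By \eqref{dist}, the
functions $\phi=\pm(d(\cdot,y)-|y|)$ form a bounded subset of
$C^\infty(\overline B_{2\ell+3})$, and $|\nabla\phi|=1$. By \eqref{Gsymb} and Lemma
\ref{wkb}, $\cK^\pm(\lambda,x,y)$ equals $e^{-\rho|y|}e^{\pm i\lambda d(x,y)}$ times a
symbol. As $d(x,y)\ge1$, Lemma \ref{osc}(i) gives the bound $e^{-(\rho\pm\sigma)|y|}$.
This proves \eqref{kb} and \eqref{kc} here.

\smallskip
\underline{\emph{Case (iv):}} $|y|\ge\ell_1$ and $|x|\ge2\ell+1$. With the same $\phi$,
formulas \eqref{Gsymb} and \eqref{Tsymb} give
\[
\cK^\pm(\lambda,x,y)=e^{-\rho(|x|+|y|)}\int_{B_\ell}e^{i\lambda\Phi^\pm(z)}a^\pm(\lambda,z)\,dz,
\quad\Phi^\pm(z)=d(x,z)\pm d(y,z).
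\]
The symbols $a^\pm$ have order $1+2(\rho-1)=n-2$ and are supported in $\supp V$. The
phase $\Phi^\pm$ differs from $|x|\pm|y|$ by at most $2\ell$. So Lemma \ref{osc}(i)
gives \eqref{kc}, and it gives \eqref{kb} when $\big||x|-|y|\big|\ge2\ell+1$.

Let finally $\big||x|-|y|\big|\le2\ell+1$, so that $\delta(x,y)\lesssim1$. By
\eqref{dist} with $L=\ell$,
\[
\|\Phi^-\|_{C^k(\overline B_\ell)}\lesssim\big||x|-|y|\big|+|\omega_x-\omega_y|
=|\Phi^-(o)|+|\nabla\Phi^-(o)|\sim\delta(x,y).
\]
For $z\in\overline B_\ell$ we have $d(x,z),d(y,z)\ge\ell+1$. Hence the first
inequality also holds with $z$ taken as the origin. Evaluating it at $o$, we get
\[
\delta(x,y)\sim|\Phi^-(o)|+|\nabla\Phi^-(o)|\lesssim|\Phi^-(z)|+|\nabla\Phi^-(z)| .
\]
Now Lemma \ref{osc}(ii) gives \eqref{kb}.
\end{proof}

In the rest of this section $\eta\in(0,1)$ is so small that all shifted lines are
admissible and no poles are crossed other than those mentioned.

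\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Here $\sigma_p=\gamma_p<\rho$. Suppose that the eigenvalue condition holds. The poles
of $R_V$ in $0<\Im\lambda\le\gamma_p$ are then cancelled by zeros of $E$. Therefore
$I_0[h\cK]=I_{\gamma_p\pm\eta}[h\cK]$, and Propositions \ref{kernel} and \ref{schur}
give the boundedness.

Conversely, let $\kappa$ be the least element of $(0,\gamma_p]\setminus\Z$ such that
$-\kappa^2$ is an eigenvalue, and let $\Pi$ be the eigenprojection. Move the contour to
$\Im\lambda=\kappa+\eta$. For $f\in C_c^\infty$ and large $|x|$ we obtain
\begin{equation}\label{resid}
\Omega f(x)=c\,\Pi VE(i\kappa)f(x)+O(e^{-(\rho+\kappa+\eta)|x|}),\qquad c\ne0 .
\end{equation}
We claim that $\Pi VE(i\kappa)\ne0$. Otherwise, by transposition, $E(i\kappa)Vu=0$ for
an eigenfunction $u$. Then $u=-R_0(i\kappa)Vu=-R_0(-i\kappa)Vu$. Compare Lemma
\ref{far} for $\lambda=-i\kappa$ with \eqref{eig}. We find that $w^\kappa U(w,\omega)$
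is smooth at $w=0$, which is impossible since $\kappa\notin\Z$. So for some $f$ the
main term of \eqref{resid} is a non-zero eigenfunction. By \eqref{eig},
$\Omega f\notin L^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Let $2<p\le\infty$, so that $\sigma_p=-\gamma_p$. Suppose that $R_V$ has no pole in
$|\Im\lambda|\le\gamma_p$. For $|y|\le\ell_1$ we use \eqref{ka} with $\sigma=\eta$. For
$|y|\ge\ell_1$, note that $h\cK^+$ is holomorphic for $0\le\Im\lambda\le\gamma_p+\eta$,
and $h\cK^-$ is holomorphic for $-\gamma_p-\eta\le\Im\lambda\le0$. So we may use
\eqref{kc} with $\sigma=\gamma_p+\eta$ and \eqref{kb} with $\sigma=-\gamma_p\pm\eta$.
Each resulting bound is at most $C\min\{M_{\sigma_p-\eta},M_{\sigma_p+\eta}\}$, and
Proposition \ref{schur} applies.

Conversely, suppose that $\Omega_0$ and $\Omega_1$ are bounded on $L^p$ and that $R_V$
has a pole in the strip. Let $\lambda_0$ be a pole for which
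$\sigma_0=|\Im\lambda_0|\le\gamma_p$ is least. Let $f\in C_c^\infty$, so that
$\Omega^tf\in L^{p'}$. Start from $I_0[h\cK]=I_\eta[h\cK]$, and substitute $-\lambda$
for $\lambda$ in the term containing $\cK^-$. Outside a large ball, $\Omega^tf$ is then
the limit as $\ep\to0$ of
\[
\sum_\pm\frac1{2\pi i}\int_{\Im\lambda=\pm\eta}e^{-\ep\lambda^2}\lambda\,h(\pm\lambda)
R_0(\lambda)VR_V(\pm\lambda)f\,d\lambda .
\]
Move both contours to $\Im\lambda=\sigma_0+\eta$. By \eqref{kb}, \eqref{kc} and Lemma
\ref{far},
\[
\Omega^tf(r,\omega)=\sum_{\Im\lambda_j=\sigma_0}\Res_{\lambda=\lambda_j}
\big[e^{(i\lambda-\rho)r}F_h(\lambda,\omega)\big]+O(e^{-(\rho+\sigma_0+\eta)r}),
\]
where
\[
F_h(\lambda,\omega)=\lambda g(\lambda,0)\sum_\pm h(\pm\lambda)F^\pm(\lambda,\omega),
\qquad F^\pm(\lambda,\omega)=\int e_{-\lambda,\omega}VR_V(\pm\lambda)f\,dz .
\]
If $\sigma_0=0$, the term with the plus sign is omitted, since its contour crosses no
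pole.

The sum of the residues is $e^{-(\rho+\sigma_0)r}Q(r,\omega)$, where $Q$ is a finite
sum of terms $e^{ir\Re\lambda_j}$ times polynomials in $r$. Since
$(\rho+\sigma_0)p'\le2\rho$ and $\Omega^tf\in L^{p'}$, the function $Q(\cdot,\omega)$
lies in $L^{p'}((1,\infty),dr)$ for almost every $\omega$. This forces $Q\equiv0$. So
$F_h$ has no pole on $\Im\lambda=\sigma_0$.

If $\sigma_0>0$, we use both the even function $h_0$ and the odd function $h_1$, and
conclude that neither $F^+$ nor $F^-$ has a pole on this line. If $\sigma_0=0$, we use
$\lambda h_1(-\lambda)=-\jb\lambda\neq0$, and conclude that $F^-$ has no pole at $0$.
Now choose $f$ so that it produces a resonant state $u$ at $\lambda_0$. The leading
Laurent coefficient gives $\widehat{Vu}(\lambda_1,\cdot)\equiv0$, where
$\lambda_1=\pm\lambda_0$ and $\Im\lambda_1=\sigma_0$. By Lemma \ref{res}(ii), this is
possible only if $p=\infty$, $n$ is even and $V$ is exceptional.
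\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(iii)]
If $n$ is odd, then $h\cK$ is holomorphic for $0\le\Im\lambda\le\rho+\eta$, and the
boundedness on $L^1$ follows as in (i).

Let $n$ be even. The only possible pole of $h\cK$ in this strip is the simple pole of
$E$ at $i\rho$. The residue of $E$ has a constant kernel, so
\[
I_0[h\cK]=I_{\rho-\eta}[h\cK]=I_{\rho+\eta}[h\cK]+ce^{\ep\rho^2}v(x),\qquad c\neq0,
\]
where $v=(-\Delta+V)^{-1}V$. Use the middle expression for $|x|<|y|$ and the last one
for $|x|\ge|y|$. By Propositions \ref{kernel} and \ref{schur}, $\Omega-c\mathcal P$ is
bounded on $L^1$, where
\[
\mathcal Pf(x)=v(x)\int_{|y|\le|x|}f(y)\,dy .
\]
Since $v=R_0(i\rho)(V-Vv)$, Lemma \ref{far} gives
$v=e^{-2\rho r}(F(\omega)+O(e^{-2r}))$, and so $v\in L^{1,\infty}$. As
$|\mathcal Pf|\le|v|\,\|f\|_1$, the weak $(1,1)$ estimate follows.

For $f\in C_c^\infty$ we have $\mathcal Pf=v\int f$ near infinity. Hence $\mathcal P$ is
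bounded on $L^1$ if and only if $v\in L^1$, that is, $F\equiv0$. By Lemma \ref{far},
this holds if and only if $v$ has compact support. Since $(-\Delta+V)(1-v)=0$ and
$-\Delta+V$ is injective on $L^2$, this says exactly that $V$ is exceptional.
\end{proof}

\section{The proof of Theorem \ref{thm1}}

For $f\in C_c^\infty(\Hn)$ put
\[
a_f(\lambda,\omega)=g(\lambda,0)\int e_{-\lambda,\omega}\,T(\lambda)E(\lambda)f\,dz .
\]

\begin{lemma}\label{born}
If $V\not\equiv0$, then $a_f(\lambda_0,\cdot)\not\equiv0$ for some $f\in C_c^\infty(\Hn)$
and some $\lambda_0>0$.
\end{lemma}

\begin{proof}
We use the classical high energy argument of inverse scattering. Suppose that $a_f$
vanishes for all $f$ and all $\lambda>0$. Put
$s(\lambda,\omega,b)=\int e_{-\lambda,\omega}T(\lambda)e_{\lambda,b}\,dz$. By
\eqref{E}, $\int s(\lambda,\omega,b)e_{-\lambda,b}(y)\,db=0$ for all $y$. The Poisson
transform is injective for real $\lambda$ \cite{Hel}, so $s\equiv0$.

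Fix $b$ and $\xi\in b^\perp$, take $\omega=\exp_b(\xi/\lambda)$, and let
$\lambda\to\infty$. By Lemma \ref{res}(i), $T(\lambda)\to V$ in norm on $L^2(B_\ell)$.
In the coordinates \eqref{half} we obtain
\[
0=\int V(z)e^{2\rho A(z,b)}e^{-i\xi\cdot\nabla_bA(z,b)}\,dz
=\int_{b^\perp}e^{-i\xi\cdot u}\int_0^\infty V(u,t)\,\frac{dt}t\,du .
\]
Since $\xi$ and $b$ are arbitrary, $V$ has integral zero over every geodesic. In the
Klein ball $\{|\zeta|<1\}$ the geodesics are chords. Hyperbolic arc length on a chord is
a constant multiple of $(1-|\zeta|^2)^{-1}$ times Euclidean arc length. So the
Euclidean X-ray transform of $V/(1-|\zeta|^2)$ vanishes, and $V\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $W_+f=\overline{W_-\overline f}$, it suffices to consider $W_-$ and $W_-^*$. Take
$f$ and $\lambda_0$ from Lemma \ref{born}. By \eqref{dist} and \eqref{green}, for real
$\lambda$, $|z|\le\ell$ and large $r=|x|$,
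\[
G_\lambda(d(x,z))=e^{(i\lambda-\rho)r}\Big(g(\lambda,0)e_{-\lambda,\omega_x}(z)
+O\big(\jb\lambda^\rho e^{-2r}\big)\Big).
\]
Insert this into \eqref{stat}, using $R_VV=R_0T$. For large $r$ we get
\begin{equation}\label{onedim}
W_-f(r,\omega)=-e^{-\rho r}\int_0^\infty e^{i\lambda r}a_f(\lambda,\omega)\,d\lambda
+O(e^{-(\rho+2)r}).
\end{equation}
By Lemma \ref{res}, $a_f$ is holomorphic and rapidly decreasing in a strip around $\R$.
As $a_f\not\equiv0$, there is a least $k\ge1$ with
$\partial_\lambda^{k-1}a_f(0,\cdot)\not\equiv0$. Integration by parts shows that the
integral in \eqref{onedim} equals
$(i/r)^k\partial_\lambda^{k-1}a_f(0,\omega)+O(r^{-k-1})$. This proves \eqref{tail} for
$W_-$.

For the adjoint, put $f^*=(I+VR_0(-\lambda_0))f\in C_c^\infty$. By \eqref{eig},
$\Pac f^*=O(e^{-(\rho+c)r})$ for some $c\in(0,2)$. So \eqref{stat*} gives
\[
W_-^*f^*(r,\omega)=e^{-\rho r}\int_0^\infty e^{i\lambda r}a^*(\lambda,\omega)\,d\lambda
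+O(e^{-(\rho+c)r}),
\]
where $a^*(\lambda,\omega)=g(\lambda,0)\int e_{-\lambda,\omega}VE_V(\lambda)f^*\,dz$.
This function is again holomorphic and rapidly decreasing near $\R$. The resolvent
identity gives
\[
VE_V(\lambda)=T(\lambda)E(\lambda)\big(I-VR_V(-\lambda)\big),\qquad
\big(I-VR_V(-\lambda_0)\big)f^*=f .
\]
Hence $a^*(\lambda_0,\cdot)=a_f(\lambda_0,\cdot)\not\equiv0$, and \eqref{tail} for
$W_-^*$ follows as before.

For large $j$, a function satisfying \eqref{tail} exceeds $ce^{-\rho j}j^{-k}$ in
modulus on a set of measure at least $ce^{2\rho j}$. So it belongs to no
$L^{p,\infty}$ with $1\le p<2$. Finally, if $W$ were bounded on $L^p$ with
$2<p\le\infty$, then $W^*$ would map $C_c^\infty$ into $L^{p'}$, which we have just
excluded.
\end{proof}

\section{The proof of Theorem \ref{thm3}}

The case $p=2$ follows from \eqref{intertwine}. The operators in \eqref{mult} equal
their transposes, so we may assume $1<p<2$. Write $\gamma=\gamma_p=\sigma_p$. The
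operator $I-\Pac$ maps $C_c^\infty$ onto the span of the eigenfunctions. By
\eqref{eig}, $\Pac$ is therefore bounded on $L^p$ if and only if there is no eigenvalue
in $[-\gamma^2,0)$. We assume this from now on.

By Theorem \ref{thm2}(i), we have a bounded operator
\[
\cW:L^p\oplus L^p\to L^p,\qquad\cW(f_0,f_1)=\sC f_0+\sS f_1 .
\]
The Green function $G_0$ is locally integrable and is $O(e^{-\rho r})$ at infinity. By
the Kunze--Stein phenomenon \cite{Cow}, the kernel $e^{-\rho d(x,y)}$ maps $L^p$ to
$L^{p'}$. Hence $\|\Lambda^{-1}f\|_2\lesssim\|f\|_2+\|f\|_p$. It follows that the bounded
extensions of $\sC$ and $\sS$ are still given by \eqref{CS} on $L^p\cap L^2$.

\begin{proposition}\label{onto}
The range of $\cW$ is closed and contains $\Pac f$ for every $f\in C_c^\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: a right inverse modulo compact operators.} Let $\theta(r)$ be smooth,
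with $\theta=0$ for $r\le\ell_1$ and $\theta=1$ for $r\ge\ell_1+1$. Put
\[
D=\theta(r)(\partial_r+\rho),\qquad J=\jb\Lambda^{-1}D^t .
\]
The Riesz transform $\nabla(-\Delta+c)^{-1/2}$, $c>0$, is bounded on $L^{p'}(\Hn)$
\cite{Str}. So $J$ is bounded on $L^p$. For $f\in C_c^\infty$, formula \eqref{stat} gives
$\cW(f,Jf)=f-Nf$, where $N$ is the limit as $\ep\to0$ of the operators with kernels
\[
I_0\big[(1-i\lambda^{-1}D_y)\cK(\lambda,x,y)\big].
\]
Fix $\eta>0$ such that every $\sigma\in(0,\gamma+\eta]$ is admissible. The contour may be
moved to any such $\sigma$.

We now repeat the proof of Proposition \ref{kernel}. For $|y|\le\ell_1$ nothing changes.
For $|y|\ge\ell_1$, the only property of $G_{\pm\lambda}(d(\cdot,y))$ used there was
\eqref{Gsymb}. By \eqref{dist} and \eqref{green}, with $w=e^{-2|y|}$ and
$\psi=\psi(w,\omega_y,z)$,
\[
G_{\pm\lambda}(d(z,y))=e^{(\pm i\lambda-\rho)|y|}B^\pm,\qquad
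B^\pm=e^{(\pm i\lambda-\rho)\psi}g(\pm\lambda,we^{-2\psi}).
\]
Therefore
\[
(1-i\lambda^{-1}D_y)G_{\pm\lambda}(d(z,y))
=e^{(\pm i\lambda-\rho)|y|}\big((1\pm\theta)B^\pm+2i\lambda^{-1}\theta w\,\partial_wB^\pm\big).
\]
This is again of the form \eqref{Gsymb}, and for the minus sign it carries an extra
factor $e^{-2|y|}$. Moreover, the right side of \eqref{kc} is at most
$e^{-2\sigma|y|}M_\sigma$. The bounds are uniform in $\ep$, so $N$ has a kernel, and
\begin{equation}\label{N}
|N(x,y)|\le C_\sigma e^{-2\min\{1,\sigma\}|y|}M_\sigma(x,y),\qquad0<\sigma\le\gamma+\eta .
\end{equation}
By Proposition \ref{schur}, $N$ is compact on $L^p$. The range of $\cW$ contains the
range of $I-N$, which is closed and of finite codimension. So the range of $\cW$ is
closed.

\emph{Step 2: the annihilator of the range.} Let $q\in L^{p'}$ satisfy $\int q\,\cW F=0$
for all $F$. Then $q=N^tq$. Consider the property
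\begin{equation}\label{boot}
e^{(\gamma-\sigma)|x|}q\in L^{p'} .
\end{equation}
It holds for $\sigma=\gamma$, and it becomes weaker as $\sigma$ increases. Suppose that
it holds for some $\sigma\in(0,\gamma]$. Put $\beta=\min\{2,3\sigma/2\}$ and
$\eta'=\min\{\eta,\sigma/4\}$. By \eqref{N} with $\sigma\pm\eta'$,
\[
e^{(\sigma-\gamma)|x|}\,|N(x,y)|\,e^{(\gamma-\sigma+\beta)|y|}
\lesssim\min\{M_{\gamma-\eta'},M_{\gamma+\eta'}\}.
\]
By Proposition \ref{schur} and transposition, \eqref{boot} holds with $\sigma-\beta$ in
place of $\sigma$. After finitely many steps, \eqref{boot} holds for some $\sigma<0$.
Since $\frac12-\frac1{p'}=\frac\gamma{2\rho}$, H\"older's inequality gives $q\in L^2$.

Now $\overline q$ is orthogonal to $(W_-+W_+)f$ and to $(W_--W_+)\cH^{-1}f$ for all
$f\in C_c^\infty$. The set $\cH^{-1}C_c^\infty$ is dense in $L^2$. Indeed, it contains
$\Lambda\jb\Lambda C_c^\infty$, and $C_c^\infty$ is a core for the injective self-adjoint
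operator $\Lambda\jb\Lambda$. Hence $W_-^*\overline q=0$, so $\Pac\overline q=0$. Thus $q$
annihilates $\Pac C_c^\infty$, and the Hahn--Banach theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $m(H_0)$ be bounded on $L^p$, and let $f\in C_c^\infty$. By Proposition \ref{onto}
and the open mapping theorem, $\Pac f=\cW F$ with $\|F\|_p\lesssim\|f\|_p$. Choose pairs
$F_j$ of test functions with $F_j\to F$ in $L^p\oplus L^p$. By \eqref{CS} and the
intertwining property,
\[
\|m(H)\Pac\cW F_j\|_p=\|\cW m(H_0)F_j\|_p\lesssim\|m(H_0)\|_{L^p\to L^p}\|F_j\|_p .
\]
For a large integer $s$, the space $L^p$ embeds in the Sobolev space $W^{-2s,2}(\Hn)$,
which is the dual of the domain of $H^s$. The operator $m(H)\Pac$ is continuous on that
space. Hence $m(H)\Pac\cW F_j\to m(H)\Pac f$ as distributions, and the upper bound in
\eqref{mult} follows.

For the lower bound, let $f\in C_c^\infty$, and let $f_j=f\circ\tau_j$ with isometries
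$\tau_j$ such that $|\tau_jo|\to\infty$. Since $W_-$ is an isometry, \eqref{stat} gives
\[
\|W_-f_j-f_j\|_2^2=2\Re\int_0^\infty\langle T(\lambda)E(\lambda)f_j,R_0(-\lambda)f_j\rangle\,d\lambda .
\]
We have $\|T(\lambda)\|_{L^2\to L^2}\lesssim1+\lambda^{-1}$. By \eqref{green}, on $B_\ell$
and for every $k$,
\[
|E(\lambda)f_j|\le C_k\lambda\jb\lambda^{-k}e^{-\rho|\tau_jo|},\qquad
|R_0(-\lambda)f_j|\lesssim\jb\lambda^{\rho-1}e^{-\rho|\tau_jo|}.
\]
So $W_-f_j-f_j\to0$ in $L^2$. Let $v\in C_c^\infty$ and $v_j=v\circ\tau_j$. Then
\[
\langle m(H_0)f,v\rangle=\langle m(H)\Pac W_-f_j,W_-v_j\rangle
=\lim_{j\to\infty}\langle m(H)\Pac f_j,v_j\rangle .
\]
The modulus of the right side is at most $\|m(H)\Pac\|_{L^p\to L^p}\|f\|_p\|v\|_{p'}$.
\end{proof}

\section{Appendix--the proof of Lemma \ref{wkb}}\label{appendix}

We use the construction of geometrical optics (cf.\ \cite{Vai}). For
$f\in C^\infty(\overline B_\ell)$ independent of $\lambda$, put
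$\mathcal R(\lambda)f=e^{-i\lambda\phi}R_V(\lambda)(e^{i\lambda\phi}Vf)$. By Leibniz's
rule it suffices to prove, on the line $\Im\lambda=\sigma$, that
\begin{equation}\label{goal}
\|\partial_\lambda^j\mathcal R(\lambda)f\|_{C^k(\overline B_L)}
\lesssim(1+|\lambda|)^{-1-j}\|f\|_{C^{k'}}\quad\text{for some } k'=k'(j,k).
\end{equation}
For bounded $\lambda$, this follows from holomorphy and elliptic regularity. Let
$\lambda\in\Sigma$ be large. By Lemma \ref{res}(i) and elliptic regularity, cut-offs of
$R_V(\lambda)$ have norm $O(|\lambda|^{C_k})$ on $W^{k,2}$.

Since $|\nabla\phi|=1$, we have
\[
e^{-i\lambda\phi}(H-\lambda^2)(e^{i\lambda\phi}a)=-i\lambda\mathcal Ta+Ha,\qquad
\mathcal T=2\nabla\phi\cdot\nabla+\Delta\phi .
\]
The integral curves of $\nabla\phi$ are geodesic chords of $B_{L+2}$. Let $\Gamma$ be the
set of points reached from $\overline B_\ell$ by the forward flow. Every point of
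$\Gamma$ is at distance at least $2$ from the initial end of its chord. We can therefore
solve
\[
\mathcal Ta_1=iVf,\qquad\mathcal Ta_{j+1}=-iHa_j
\]
by integrating along the chords, with zero initial values. The solutions are smooth in
$B_{L+2}$, supported in $\Gamma$, and uniformly bounded in $C^\infty$ on compact subsets.

Take $\chi\in C_c^\infty(B_{L+2})$ with $\chi=1$ on $B_{L+1}$, and put
$u=e^{i\lambda\phi}\sum_{j=1}^N\lambda^{-j}a_j$. Then
\[
(H-\lambda^2)(\chi u)=e^{i\lambda\phi}Vf+\lambda^{-N}\chi e^{i\lambda\phi}Ha_N+[H_0,\chi]u .
\]
Apply $R_V(\lambda)=(I-R_V(\lambda)V)R_0(\lambda)$. On $\overline B_L$ this gives
\begin{equation}\label{param}
\begin{split}
R_V(\lambda)(e^{i\lambda\phi}Vf)=u&-\lambda^{-N}R_V(\lambda)(\chi e^{i\lambda\phi}Ha_N)\\
&-(I-R_V(\lambda)V)R_0(\lambda)[H_0,\chi]u .
\end{split}
\end{equation}

For $|x|\le L$, formula \eqref{green} expresses $R_0(\lambda)[H_0,\chi]u(x)$ as an
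oscillatory integral over $z\in\Gamma$ with $|z|\ge L+1$. Its phase is
$d(x,z)+\phi(z)$, and its amplitude grows polynomially in $\lambda$. The vectors
$\nabla_zd(x,z)$ and $\nabla\phi(z)$ are both final velocities of geodesics of length at
most $2L+4$ which join $\overline B_L$ to $z$. The function $|\cdot|$ is convex along
geodesics, so each vector has radial component at least $1/(2L+4)$. Thus the gradient of
the phase is bounded below. Integration by parts shows that $R_0(\lambda)[H_0,\chi]u$ is
$O(|\lambda|^{-\infty})$ in $C^k(\overline B_L)$.

It now follows from \eqref{param} that
\[
\Big\|\mathcal R(\lambda)f-\sum_{j=1}^N\lambda^{-j}a_j\Big\|_{C^k(\overline B_L)}
\lesssim|\lambda|^{C_k'-N}\|f\|_{C^{k'}} ,
\]
where $C_k'$ does not depend on $N$. The remainder is holomorphic in $\lambda$, so
Cauchy's estimate on discs of a fixed radius gives the same bound for its
$\lambda$-derivatives. Taking $N$ large, we obtain \eqref{goal}. All constants involve only
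finitely many derivatives of $\phi$.

If the data depend smoothly on $b$, then so do the $a_j$. Each derivative in $b$ costs at
most one more power of $\lambda$ in the two error terms of \eqref{param}, and this is
absorbed by increasing $N$. The proof is complete. \qed

\end{document}
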